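\documentclass[twocolumn,tightenlines,amsmath,amssymb]{revtex4-2}
\usepackage{bm,slashed}

\begin{document}

\title{Chromomagnetic \boldmath$CP$ violation in hyperon decays from lattice baryon spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Violation of $CP$ symmetry was discovered in kaon decays in 1964~\cite{Christenson} and has since been observed in hadrons containing charm and beauty. The Kobayashi--Maskawa phase~\cite{KM} of the standard model (SM) accommodates these observations, but appears too feeble to explain the cosmic excess of matter. Additional sources are therefore being sought, and the nonleptonic decays of hyperons, where no signal has yet been seen, are one of the places to look.

The decays $\Lambda\to p\pi^-$ and $\Xi^-\to\Lambda\pi^-$ each have an S-wave and a P-wave amplitude, with strong phases $\delta_{S,P}$ and weak phases $\xi_{S,P}$. At leading order, comparing the decay parameters of a hyperon and its antiparticle gives~\cite{DHP}
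\begin{align}\label{obs}
A_{CP}&=-\tan(\delta_P-\delta_S)\tan(\xi_P-\xi_S)\,,\nonumber\\
B_{CP}&=\tan(\xi_P-\xi_S)\,.
\end{align}
After the HyperCP search~\cite{HyperCP}, BESIII has measured these quantities with entangled pairs from $e^+e^-$ annihilation~\cite{BES1,BES2}, most recently obtaining $A_{CP}^\Lambda=(-2.9\pm4.3\pm0.7)\times10^{-3}$~\cite{BES3}.

The usual benchmark for physics beyond the SM in these decays is the chromomagnetic-penguin interaction~\cite{HMPV,Tandean}. Combining the calculation of Tandean~\cite{Tandean} with the inputs of ref.\,\cite{Salone}, He, Tandean, and Valencia~\cite{HTV} found that kaon data permit
\begin{gather}
|\xi_P^\Xi-\xi_S^\Xi|<3.7\times10^{-3}\,,\nonumber\\
|A_{CP}^\Xi|<5.9\times10^{-4}\,,\quad |A_{CP}^\Lambda|<7.0\times10^{-4}\,.\label{old}
\end{gather}
These numbers rest on bag-model matrix elements and carry an assigned error of 200\%. The $K\to\pi$ matrix element of the operator has been computed in lattice QCD~\cite{ETM}, but to our knowledge the baryonic ones have not.

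Here we show that the required baryon matrix elements can be extracted from lattice spectra that are already published, because they determine the leading discretization error of Wilson quarks. The result for the largest matrix element is about six times smaller than the bag-model input and has the opposite sign, and we identify a relative sign in that input which accounts for most of the discrepancy. With the kaon constraints unchanged, the limits on the S-wave phases drop by factors of 3 to 5, and all three limits in eq.\,(\ref{old}) become tighter. No new simulation is involved.

Several ingredients come from earlier work. Vacuum-subtracted chromomagnetic matrix elements were studied for electric dipole moments by Pospelov~\cite{Pospelov}, and de~Vries {\it et al.}~\cite{deVries} proposed dedicated lattice spectroscopy to obtain them. Their role as lattice artifacts is familiar from improvement theory and chiral perturbation theory~\cite{SW,LSSW,SS,BS}. What we add is their extraction from existing data and its application to hyperons.

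We write the interaction as
\begin{equation}\label{H}
{\cal H}=\frac{1}{16\pi^2}\,\bar d\,g_s\sigma^{\mu\nu}G_{\mu\nu}\big(C_g^++C_g^-\gamma_5\big)s+{\rm H.c.}
\end{equation}
and define $O_{qq'}=\bar q\,g_s\sigma^{\mu\nu}G_{\mu\nu}q'$. The sign of $g_s$ is fixed by taking the Euclidean form to be
\begin{equation}\label{OE}
O_{qq'}=\bar q\,\gamma_\mu\gamma_\nu[D_\mu,D_\nu]\,q'=2\,\bar q\big(\slashed D^2-D^2\big)q'\,.
\end{equation}
Adding a multiple of $\bar d(1\pm\gamma_5)s$ to ${\cal H}$ only changes the quark mass matrix, which can be diagonalized again, so it has no first-order effect on decay amplitudes~\cite{FKW,DH}. We may thus replace $O_{qq'}$ by
\begin{equation}\label{hat}
\hat O_{qq'}=O_{qq'}-r\,\bar qq'\,,\qquad
r=\frac{\langle\pi^-|O_{ds}|K^-\rangle}{\langle\pi^-|\bar ds|K^-\rangle}\,,
\end{equation}
and likewise for the $\gamma_5$ term, with $r$ evaluated in the chiral limit. The power-divergent mixing of $O_{qq'}$ with $\bar qq'$ cancels in $\hat O_{qq'}$.

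At leading chiral order, the decay amplitudes involve two baryon couplings $\beta_{D,F}^\pm$ and one meson coupling $\beta_\varphi^\pm$~\cite{Tandean}. The subtraction in eq.\,(\ref{hat}) removes $\beta_\varphi^\pm$ and turns the other two into
\begin{equation}\label{betahat}
\hat\beta_{D,F}^\pm=\beta_{D,F}^\pm-2\beta_\varphi^\pm\,b_{D,F}\,,
\end{equation}
where $b_{D,F}$ are the constants that generate the octet mass splittings. The remaining Lagrangian is $\hat\beta_D\langle\bar B\{h,B\}\rangle+\hat\beta_F\langle\bar B[h,B]\rangle$, dressed with mesons, where $h$ is the flavor matrix of the operator. For diagonal $h$, its proton term is $(\hat\beta_D+\hat\beta_F)h_{11}+(\hat\beta_D-\hat\beta_F)h_{33}$. Since ${\cal H}=-{\cal L}$, it follows that
\begin{equation}\label{match}
\hat\beta_D^\pm+\hat\beta_F^\pm=-\frac{C_g^\pm X_3}{16\pi^2}\,,\qquad
\hat\beta_D^\pm-3\hat\beta_F^\pm=\frac{C_g^\pm X_8}{16\pi^2}\,,
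\end{equation}
where
\begin{align}
X_3&=\langle p|\hat O_{uu}-\hat O_{dd}|p\rangle\,,\nonumber\\
X_8&=\langle p|\hat O_{uu}+\hat O_{dd}-2\hat O_{ss}|p\rangle\,.
\end{align}
States are normalized so that $\bar q\gamma^0q$ counts quarks. Inserting eq.\,(\ref{match}) and $\beta_\varphi^\pm=0$ into eqs.\,(13) and (15) of ref.\,\cite{Tandean}, we have
\begin{align}\label{amp}
S_\Lambda&=-\tfrac12KC_g^-(X_8+3X_3)\,,\qquad S_\Xi=KC_g^-X_8\,,\nonumber\\
P_\Lambda&=KC_g^+p_\Lambda\bigg[\frac{D(X_8-X_3)}{m_\Sigma-m_N}-\frac{(D+F)(X_8+3X_3)}{2(m_\Lambda-m_N)}\bigg],\nonumber\\
P_\Xi&=KC_g^+p_\Xi\bigg[\frac{2DX_3}{m_\Xi-m_\Sigma}-\frac{(D-F)X_8}{m_\Xi-m_\Lambda}\bigg].
\end{align}
Here $K=1/(16\pi^2\sqrt{12}f_\pi)$, $p_{\Lambda,\Xi}$ are the decay momenta, and $D$ and $F$ are the axial couplings. All four amplitudes are fixed by $X_3$ and $X_8$.

We now relate these two numbers to the spectrum. A Wilson action with lattice spacing $a$ and clover coefficient $c_{\rm SW}$~\cite{SW} contains, by eq.\,(\ref{OE}), the dimension-five terms
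\begin{equation}
-\frac a2\,\bar qD^2q-\frac a4c_{\rm SW}O_{qq}
=\frac a4(1-c_{\rm SW})O_{qq}-\frac a2\,\bar q\slashed D^2q\,.
\end{equation}
On shell, the last term only redefines the quark mass. Beyond tree level the same holds for every other ${\cal O}(a)$ term of the Symanzik effective action~\cite{Symanzik,LSSW}, except for a rescaling of the gauge coupling that is absent in the quenched approximation.

Consider, then, degenerate Wilson quarks (W, with $c_{\rm SW}=0$) and clover quarks (C) in quenched simulations at the same gauge coupling. Their Euclidean effective Lagrangians differ by
\begin{equation}\label{dL}
{\cal L}^{\rm W}-{\cal L}^{\rm C}=\sum_q\Big(\frac{a\omega}{4}\,O_{qq}+\delta m\,\bar qq\Big)+{\cal O}(a^2)\,.
\end{equation}
The coefficient is $\omega=u_0^3c_{\rm SW}[1+{\cal O}(\alpha_s)]$, with $u_0$ the mean link~\cite{LM}. The power of $u_0$ arises because the clover term has four links and the hopping term one.

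To first order, the mass of a hadron shifts by the expectation value of eq.\,(\ref{dL}), inserted on its valence lines. If the two actions are compared at equal pion mass $M_\pi$, the shift of the pion vanishes. This requires
\begin{equation}
\delta m=-\frac{a\omega}{4}\,r(M_\pi)\,,
\end{equation}
where $r(M_\pi)$ is the ratio of the valence matrix elements of $O_{qq}$ and $\bar qq$ in the pion. By flavor symmetry, $r(0)$ is the constant $r$ of eq.\,(\ref{hat}). Tuning the quark mass therefore performs exactly the subtraction that we need. For any other hadron $H$,
\begin{gather}
m_H^{\rm W}-m_H^{\rm C}=\frac{a\omega}{4}\,X_H+{\cal O}(a^2)\,,\nonumber\\
X_H=\sum_q\langle H|O_{qq}-r(M_\pi)\,\bar qq|H\rangle_{\rm val}\,.\label{master}
\end{gather}

Insertions on sea-quark loops cancel from $X_8$ in the SU(3) limit, and the proton has no valence $s$ quark. Hence, as $M_\pi\to0$,
\begin{equation}\label{X8}
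X_8=X_N\,.
\end{equation}
For $X_3$ we use the $\Delta$. Its three valence quarks contribute equally, so $\langle\Delta^+|\hat O_{uu}-\hat O_{dd}|\Delta^+\rangle=X_\Delta/3$. Among nonstrange baryons, a spin-zero isovector operator has the large-$N_c$ expansion $I_3(c_0+c_2J^2/N_c^2+\cdots)$~\cite{DJM,JL}. The proton and $\Delta^+$ have the same $I_3$, and so
\begin{equation}\label{X3}
X_3=\tfrac13X_\Delta+\eta\,,
\end{equation}
where $\eta$ is of relative order $1/N_c^2$. For the scalar density, the same relation equates $m_\Xi-m_\Sigma=125$~MeV with the decuplet spacing of 147~MeV, and thus holds to 15\%. We allow $\eta$ to be a third of the leading term.

\begin{table*}[t]
\caption{Mass differences $\delta_H=am_H^{\rm C}-am_H^{\rm W}$ from refs.\,\cite{APE,QCDSF,FLIC} and the matrix elements $X_H=-k\delta_H$, where $k=4/(a^2\omega)$. Both $k$ and $X_H$ are in GeV$^2$. The sets and the treatment of their errors are described in the text.\label{lat}}
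\begin{ruledtabular}
\begin{tabular}{cccccccc}
Set & $k$ & $\delta_\rho$ & $X_\rho$ & $\delta_N$ & $X_N$ & $\delta_\Delta$ & $X_\Delta$\\ \hline
\multicolumn{8}{c}{$M_\pi=0.84$--$0.90$ GeV}\\
A & 26.6 & $0.538(5)-0.508(3)$ & $-0.80(16)$ & $0.811(9)-0.801(6)$ & $-0.27(29)$ & $0.882(22)-0.864(8)$ & $-0.5(6)$\\
B & 48.6 & $0.381(3)-0.366(2)$ & $-0.73(18)$ & $0.576(5)-0.566(4)$ & $-0.49(31)$ & & \\
E & 15.0 & $0.553(6)-0.508(3)$ & $-0.68(10)$ & $0.828(8)-0.801(6)$ & $-0.41(15)$ & $0.905(14)-0.864(8)$ & $-0.62(24)$\\
\multicolumn{8}{c}{Chiral limit}\\
A & 26.6 & $0.40(2)-0.353(9)$ & $-1.3(6)$ & $0.54(2)-0.52(1)$ & $-0.53(59)$ & $0.65(7)-0.64(3)$ & $-0.3(2.0)$\\
B & 48.6 & $0.29(2)-0.26(1)$ & $-1.5(1.1)$ & $0.40(3)-0.38(2)$ & $-1.0(1.8)$ & & \\
C & 15.0 & $0.088(11)$ & $-1.3(2)$ & $0.060(30)$ & $-0.90(45)$ & & \\
D & 30.1 & $0.031(8)$ & $-0.9(2)$ & $0.023(46)$ & $-0.7(1.4)$ & & \\
E & 15.0 & $0.402(16)-0.353(9)$ & $-0.7(3)$ & $0.530(18)-0.52(1)$ & $-0.15(31)$ & $0.677(42)-0.64(3)$ & $-0.6(8)$
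\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{lat} applies eq.\,(\ref{master}) to five comparisons at the gauge couplings $6/g_0^2=6.0$ and $6.2$. For these couplings, respectively, $u_0=0.8778$ and $0.8851$~\cite{QCDSF}, and $r_0/a=5.37$ and $7.36$~\cite{GSW}. With $r_0=0.5$~fm this gives $a^{-2}=4.49$ and $8.43$~GeV$^2$.

Sets A and B are the runs C60/W60 and C62a/W62a in tables 3--6 of ref.\,\cite{APE}, which have $c_{\rm SW}=1$. In the upper block of table~\ref{lat}, the clover masses are interpolated linearly in $M_\pi^2$ to the heaviest Wilson points, $aM_\pi=0.423$ and $0.289$. The chiral limits are the published ones.

Sets C and D come from ref.\,\cite{QCDSF} and have the nonperturbatively tuned values $c_{\rm SW}=1.769$ and $1.614$. That work reports that improvement raises the chiral-limit $\rho$ mass by 25\% and 12\% at the two couplings. It also finds that $m_N/m_\rho$ changes from $1.33(2)$ to $1.20(6)$ at the first and from $1.39(12)$ to $1.32(11)$ at the second. We assign an error of three points to the percentages and normalize to the Wilson $\rho$ masses of sets A and B. For example, set C has $\delta_N=0.353\,(1.25\times1.20-1.33)=0.060$.

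Set E compares W60 with the improved fat-link spectrum in table~II of ref.\,\cite{FLIC}, whose ${\cal O}(a)$ errors we neglect. That simulation has a different gauge action, with $a\sqrt\sigma=0.279$, where $\sigma$ is the string tension. Using $r_0\sqrt\sigma=1.19$~\cite{QCDSF}, we convert its masses to W60 units with the factor $0.795$, to which we attach a 2\% error. Its point at $aM_\pi=0.5331$ then coincides with the heaviest Wilson point. We obtain its chiral limit from the straight line in $M_\pi^2$ through this point and the lightest one.

The $\rho$ meson has the smallest errors and provides a test of eq.\,(\ref{master}). In the upper block $\delta_\rho$ varies by a factor of three between lattice spacings and actions, yet the three values of $X_\rho$ agree within 20\%. The nucleon entries are also mutually consistent, and every entry is negative.

The weighted mean of sets A--D in the chiral limit is $X_N=-0.77(34)$~GeV$^2$. We omit set E from this mean because it mixes two gauge actions; including it would tighten our limits. We estimate four systematic errors:
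\begin{itemize}
\item 30\% for the ${\cal O}(\alpha_s)$ correction to $\omega$, compared with the 25\% renormalization error in ref.\,\cite{ETM};
\item 30\% for ${\cal O}(a^2)$ terms, from the change in $X_\rho$ between sets C and D;
\item 25\% for quenching;
\item $0.4$~GeV$^2$ for the chiral extrapolation, which is the difference between the linear fit of set A and the curved fit of set C.
\end{itemize}
The matrix elements refer to a scale near $1/a$. Running to 1~GeV, with exponent $2/27$ in $\alpha_s$, changes them by only about 4\%.

For the $\Delta$ we consider $Y=X_\Delta-X_N$, which is insensitive to the scale conversion. Set E gives $Y=-0.21(22)$~GeV$^2$ at the heavy point. Between that point and the chiral limit, $X_\rho$, $X_N$, and the $\Delta$--$N$ splitting itself grow by factors of about 1.7, 1.9, and 1.9. We therefore multiply by $1.9\pm0.5$ and include the same three percentage errors as above. The direct extrapolation in the last row, $Y=-0.4(8)$~GeV$^2$, gives the same central value. Adding errors in quadrature, we obtain, in GeV$^2$,
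\begin{gather}
X_8=-0.77\pm0.65\,,\quad Y=-0.4\pm0.5\,,\quad \eta=0\pm0.13\,,\nonumber\\
X_3=\tfrac13(X_8+Y)+\eta=-0.39\pm0.30\,.\label{result}
\end{gather}

It is instructive to compare this with the input behind eq.\,(\ref{old}). Reference~\cite{Tandean} has $\beta_D=-\frac37\beta_F=1.10\times10^{-3}$ and $\beta_\varphi=-3.49\times10^{-3}$, in units of $C_g^\pm$~GeV$^2$. Its quark masses give $m_s-\hat m=112$~MeV, so that $b_D+b_F=-0.56$ and $b_D-3b_F=2.72$. Equations (\ref{betahat}) and (\ref{match}) then yield
\begin{equation}\label{bag}
X_8^{\rm bag}=+4.4~{\rm GeV}^2\,,\qquad X_3^{\rm bag}=+0.85~{\rm GeV}^2\,,
\end{equation}
far from eq.\,(\ref{result}).

Most of the difference can be traced to one sign. When all quarks occupy the lowest bag orbital, the matrix element on constituent $i$ is a radial integral of fixed sign times
\begin{equation}
w_i=\sum_j\big\langle(\bm\lambda_i\cdot\bm\lambda_j)(\bm\sigma_i\cdot\bm\sigma_j)\big\rangle\,,
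\end{equation}
where the term $j=i$ contributes 16. In a baryon $\bm\lambda_i\cdot\bm\lambda_j=-8/3$, and the proton has $w_u=112/3$ for its two $u$ quarks together and $w_d=80/3$. In a pseudoscalar meson $w=16+(-16/3)(-3)=32$.

Dividing each transition matrix element by the corresponding vector charge removes all phase conventions for the states. The weights for $\Lambda\to n$, $\Xi^0\to\Lambda$, and $K^-\to\pi^-$ are then in the ratio
\begin{equation}
\tfrac13(2w_u-w_d):\tfrac13(w_u+w_d):32=3:4:6\,.
\end{equation}
In the chiral Lagrangian of ref.\,\cite{Tandean} the vector charges are $-\sqrt{3/2}$, $\sqrt{3/2}$, and $1$. Its eqs.\,(B1) and (B2), stripped of the radial and normalization factors, therefore give $3:4:-6$. The magnitudes agree, but the meson entry has the opposite sign. The two terms in eq.\,(\ref{betahat}) add in that calculation, whereas they should partly cancel.

Reversing $\beta_\varphi$ changes eq.\,(\ref{bag}) to $X_8=-1.6$~GeV$^2$ and $X_3=-0.38$~GeV$^2$, which is compatible with the lattice values. This is an independent check, and our numerical results do not rely on it.

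To obtain the weak phases, we divide the imaginary parts of eq.\,(\ref{amp}) by the measured amplitudes. Following ref.\,\cite{Tandean}, we take $f_\pi=92.4$~MeV, $D=0.80$, $F=0.50$, and $m_{N,\Lambda,\Sigma,\Xi}=938.9$, $1115.7$, $1193.2$, $1318.1$~MeV. The square brackets in $P_\Lambda$ and $P_\Xi$ become, in that order,
\begin{align}
(-0.53X_8-14.2X_3)/{\rm GeV}&=(5.9\pm4.5)~{\rm GeV}\,,\nonumber\\
(-1.48X_8+12.8X_3)/{\rm GeV}&=(-3.9\pm3.3)~{\rm GeV}\,,
\end{align}
with $X_8$, $Y$, and $\eta$ treated as independent. The momenta are $p_\Lambda=101$~MeV and $p_\Xi=140$~MeV. We keep the values of $|S|^2+|P|^2$ in ref.\,\cite{Tandean} but update the decay parameters to $\alpha_\Lambda\simeq0.75$ and $\alpha_\Xi\simeq-0.38$~\cite{BES1,BES2}. In units of $G_Fm_{\pi^+}^2$, this gives $(S,P)=(1.38,\,0.62)$ for the $\Lambda$ and $(-2.00,\,0.395)$ for the $\Xi^-$. The resulting phases are listed in table~\ref{phases}.

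\begin{table}[t]
\caption{Weak phases in units of $10^5$~GeV$\times{\rm Im}\,C_g^-$ for the S waves and $10^5$~GeV$\times{\rm Im}\,C_g^+$ for the P waves. The errors shown are those of the lattice input. The maxima also allow for higher chiral orders.\label{phases}}
\begin{ruledtabular}
\begin{tabular}{ccccc}
 & This work & Maximum & Ref.\,\cite{Tandean} & Maximum\\ \hline
$\xi_S^\Lambda$ & $0.61\pm0.46$ & 2.14 & $-2.2$ & 6.6\\
$\xi_P^\Lambda$ & $0.84\pm0.64$ & 2.96 & $-2.6$ & 7.8\\
$\xi_S^\Xi$ & $0.34\pm0.28$ & 1.24 & $-1.9$ & 5.7\\
$\xi_P^\Xi$ & $-1.19\pm1.01$ & 4.40 & $1.1$ & 3.3
\end{tabular}
\end{ruledtabular}
\end{table}

Reference~\cite{Tandean} estimates the higher chiral orders to be as large as the leading one, and enlarges its error to 200\% to cover the bag model as well. We retain the full chiral allowance by letting each phase reach twice the sum of its central magnitude and its lattice error.

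We also retain the kaon constraints~\cite{Tandean,Salone}, so that the comparison isolates the new hadronic input. Requiring the new contributions to satisfy $|\epsilon'/\epsilon|<10^{-3}$ and $|\epsilon|<2\times10^{-4}$ gives
\begin{align}\label{kaon}
|{\rm Im}\,C_g^-|&<3.85\times10^{-9}\,u~{\rm GeV}^{-1}\,,&u&=0.5/B_G\,,\nonumber\\
|{\rm Im}\,C_g^+|&<4.35\times10^{-9}\,v~{\rm GeV}^{-1}\,,&v&=0.2/|\kappa|\,.
\end{align}
Here $B_G$ parameterizes the $K\to\pi\pi$ matrix element and $\kappa$ the long-distance contribution to $\epsilon$. Their customary ranges correspond to $u,v\le1$. We further use $|\tan(\delta_P-\delta_S)|=0.13$ for the $\Lambda$, and for the $\Xi$ the value $0.16$ implied by eq.\,(\ref{old}). With the last column of table~\ref{phases}, these inputs reproduce eq.\,(\ref{old}) to about 10\% or better. With our maxima they give
\begin{align}\label{general}
|\xi_P^\Xi-\xi_S^\Xi|&<(0.48\,u+1.91\,v)\times10^{-3}\,,\nonumber\\
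|\xi_P^\Lambda-\xi_S^\Lambda|&<(0.82\,u+1.29\,v)\times10^{-3}\,,
\end{align}
where the earlier coefficients were $(2.2,\,1.4)$ and $(2.5,\,3.4)$. Setting $u=v=1$, we arrive at
\begin{gather}
|\xi_P^\Xi-\xi_S^\Xi|<2.4\times10^{-3}\,,\nonumber\\
|A_{CP}^\Xi|<3.8\times10^{-4}\,,\quad |A_{CP}^\Lambda|<2.7\times10^{-4}\,.\label{new}
\end{gather}

These limits improve on eq.\,(\ref{old}) by factors of 1.5, 1.5, and 2.6, and their composition has changed. The parity-odd interaction previously supplied most of the allowed $\Xi$ phase. It can now give at most $4.8\times10^{-4}$, close to the magnitude $3.8\times10^{-4}$ at the edge of the SM range~\cite{HTV}. Under these kaon constraints, a chromomagnetic phase well above the SM one in $\Xi$ decay must come from the parity-even interaction.

Like their predecessors, eqs.\,(\ref{general}) and (\ref{new}) are phenomenological ranges and not confidence intervals. The lattice data are quenched, and our systematic errors are estimates. In the chiral limit the data bound the matrix elements much better than they establish nonzero values. The limit on $\xi_P^\Xi$ alone is not improved: it is a third weaker than before, mostly because the measured P wave has decreased.

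We have not improved the kaon side either. The lattice $K\to\pi$ parameter analogous to $B_G$ is $0.273(69)$ at physical masses and $0.076(23)$ in the chiral limit~\cite{ETM}, which suggests that $u$ may exceed 1. Both the old and new limits would then rise, while the gain from the present analysis would grow. For $B_G=0.27$, for instance, the $\Xi$ limit is $2.8\times10^{-3}$, in place of $5.5\times10^{-3}$.

In conclusion, the leading discretization errors of the nucleon and $\Delta$ masses with Wilson quarks determine the chromomagnetic contributions to hyperon nonleptonic decays, at leading chiral order and up to a $1/N_c^2$ correction. Published spectra give the matrix elements in eq.\,(\ref{result}), which replace the bag-model input and narrow the range of $CP$ violation that this interaction can produce. Equation~(\ref{new}) sets the sensitivity that future $e^+e^-$ experiments will need in order to probe it.

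As a final remark, the same two matrix elements fix the chromomagnetic amplitudes for $\Sigma\to N\pi$. They also control the valence contributions to the $CP$-odd pion--nucleon couplings induced by quark chromoelectric dipole moments~\cite{Pospelov,deVries}, for which model estimates remain widely spread~\cite{BFMR}. Varying the valence clover coefficient flavor by flavor on modern ensembles, along the lines of ref.\,\cite{deVries}, would remove both quenching and the use of eq.\,(\ref{X3}).

\end{document}
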